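\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{{\rm i}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Inverse elastic scattering with one plane wave]{Inverse potential and medium scattering for elastic waves with one incident plane wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fixed angle inverse scattering for the elastic wave equation in three dimensions. The far-field pattern of one compressional plane wave, known on an open set of observation directions and an interval of frequencies, is shown to determine a compactly supported potential. No smallness, symmetry, sign or genericity condition is imposed, and the potential may be a distribution. In particular, almost every realization of a microlocally isotropic Gaussian potential of order $-m$, $m>2$, is determined, and with it the microlocal strength. For the inverse medium problem, we prove that the same data determine a smooth density which has no caustics and admits a suitable convex foliation, among all smooth densities. The proofs rest on the conversion of compressional waves into slower shear waves at complex frequencies.
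\end{abstract}

\maketitle

\section{Introduction}

An inverse scattering problem is called formally determined if the data depend on as many variables as the unknown coefficient. The two basic examples are backscattering, where the receiver follows the source, and fixed angle scattering, where only one incident direction is used. Such measurements are natural in seismology and nondestructive testing, but few global uniqueness theorems are known for them.

One way around this difficulty is to model the potential as a random field and to ask only for its statistics. For the Schr\"odinger equation, the principal symbol of the covariance operator, or microlocal strength, was recovered from one realization of backscattering data in \cite{LPS,CHL}, and stability is studied in \cite{WXZ}. For elastic waves this was done by Li, Li and Wang, with point sources in \cite{LLW1} and with plane waves in \cite{LLW}. The latter work is our starting point. It recovers the strength of a Gaussian potential of order $-m$, $m\in(\frac{14}5,3]$, from a high frequency limit for an open set of incident directions. It does not determine the potential itself, and it leaves inhomogeneous media as an open problem.

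For deterministic potentials in the Schr\"odinger equation, fixed angle data give generic uniqueness \cite{St} and the main singularities (see \cite{Me}). Rakesh and Salo \cite{RS} proved uniqueness for smooth potentials from two opposite plane waves; see \cite{HZZZ} for recent work with the same data. As far as we know, the scalar problem with one wave remains open in three dimensions. In elasticity, Born approximations are studied in \cite{B1,BCV}, and uniqueness is known from all incident directions \cite{Ha,B2} or from the Dirichlet-to-Neumann map \cite{Ra,Zh}. The Bukhgeim--Klibanov method \cite{BK,IIY,SU} needs only one or two experiments, but their initial data must be nondegenerate throughout the unknown region, which excludes waves sent from outside. For scalar wave speeds probed by a few plane waves, there are results for nearly constant coefficients \cite{Ro} and on the rigidity of the constant medium \cite{ORS}.

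Here we prove global uniqueness with one wave in elasticity. Consider
\begin{equation}\label{a1}
\Delta^*\bs u+\omega^2\bs u-\rho\bs u=0\quad\text{in }\R^3,\qquad \Delta^*:=\mu\Delta+(\lambda+\mu)\nabla\nabla\cdot,
\end{equation}
where the Lam\'e constants satisfy $\mu>0$ and $\lambda+\mu>0$, as they do whenever the strain energy is positive. Put $c_{\rm p}=(\lambda+2\mu)^{-1/2}$, $c_{\rm s}=\mu^{-1/2}$, $\kappa_{\rm p}=c_{\rm p}\omega$ and $\kappa_{\rm s}=c_{\rm s}\omega$, so that $c_{\rm p}<c_{\rm s}$. Let $B$ be an open ball centered at the origin, of any radius. We write $\jb\xi=(1+|\xi|^2)^{1/2}$ and $\hat\rho(\xi)=\int e^{-\ii x\cdot\xi}\rho(x)dx$.

\begin{assumption}\label{as1}
The potential $\rho$ is a complex distribution supported in $B$, and $\jb\xi^a\hat\rho\in L^p(\R^3)$ for some $p\in[3,\infty)$ and $a>1-\frac2p$.
\end{assumption}

This class contains the compactly supported elements of $H^a$, $a>\frac13$, and hence piecewise smooth potentials. It also contains the random distributions of \cite{LLW}.

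We choose coordinates in which the incident direction is $e_3$ and take
\[
\bs u^{inc}(x)=e_3e^{\ii\kappa_{\rm p}x_3}.
\]
The field $\bs u-\bs u^{inc}$ obeys the Kupradze--Sommerfeld radiation condition, so that
\[
\bs u(x)-\bs u^{inc}(x)=\frac{e^{\ii\kappa_{\rm p}|x|}}{|x|}\bs u^\infty_{\rm p}(\hat x,\omega)+\frac{e^{\ii\kappa_{\rm s}|x|}}{|x|}\bs u^\infty_{\rm s}(\hat x,\omega)+O(|x|^{-2}),\quad\hat x=\frac x{|x|}.
\]
The far-field pattern $\bs u^\infty:=\bs u_{\rm p}^\infty+\bs u_{\rm s}^\infty$ is defined outside a discrete set of frequencies (Theorem \ref{thm:direct}). Fix a nonempty open set $\Theta\subset\mathbb S^2$ and a nonempty open interval $I\subset(0,\infty)$. Two scatterers \emph{have the same data} if their far-field patterns agree at all points of $\Theta\times I$ where both are defined.

\begin{theorem}\label{thm1}
If $\rho_1$ and $\rho_2$ satisfy Assumption \ref{as1} and have the same data, then $\rho_1=\rho_2$.
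\end{theorem}

\begin{theorem}\label{thm2}
Let $\rho$ be a real centered Gaussian random distribution supported in a fixed compact subset of $B$. Suppose that its covariance operator is a classical pseudo-differential operator with principal symbol $\phi(x)|\xi|^{-m}$, where $m>2$. Almost surely, $\rho$ satisfies Assumption \ref{as1}, no other potential satisfying this assumption has the same data, and the data determine $\phi$.
\end{theorem}

Like backscattering data, our data depend on three variables, although neither set contains the other. Compared with \cite{LLW}, Theorem \ref{thm2} determines the whole realization, and it does so from one incident direction.

In the inverse medium problem, \eqref{a1} is replaced by
\begin{equation}\label{a2}
\Delta^*\bs u+\omega^2n\bs u=0\quad\text{in }\R^3.
\end{equation}
By a \emph{density} we mean a positive $n\in C^\infty(\R^3)$ with $\supp(n-1)\subset B$. Both wave speeds are now unknown, and the rays are the geodesics of $g=n\,dx^2$. Let $\Pi=\{x_3=z_0\}$ be a plane below $\overline B$. The first arrival time of the incident wave is $T(x)=c_{\rm p}(z_0+{\rm dist}_g(x,\Pi))$ above $\Pi$, and $T(x)=c_{\rm p}x_3$ below $\Pi$.

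\begin{assumption}\label{as2}
The cut locus of $\Pi$ for the metric $g$ does not meet $\overline B$, so that $T$ is smooth there. Moreover, there is a real $\psi\in C^\infty(\overline B)$ such that
\[
{\rm Hess}_g\psi>0,\quad\nabla\psi\cdot\nabla T>0,\quad\nabla\psi\times\nabla T\ne0\quad\text{in }\overline B.
\]
\end{assumption}

Thus $B$ is foliated by strictly convex surfaces which the incident rays cross obliquely. For example, $\psi=x_1+x_3+c|x|^2$ with small $c>0$ works for all densities sufficiently close to $1$ in $C^2$.

\begin{theorem}\label{thm3}
Let $n_1$ and $n_2$ be densities with the same data. If $n_2$ satisfies Assumption \ref{as2}, then $n_1=n_2$.
\end{theorem}

No geometric condition is placed on $n_1$.

We now explain the mechanism. In the Born approximation, the shear wave generated by $\bs u^{inc}$ sees $\hat\rho(\zeta)$, $\zeta\in\C^3$, at the frequencies $\omega$ for which $(\zeta+\kappa_{\rm p}e_3)\cdot(\zeta+\kappa_{\rm p}e_3)=\kappa_{\rm s}^2$, that is,
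\begin{equation}\label{a3}
(c_{\rm s}^2-c_{\rm p}^2)\omega^2-2c_{\rm p}\zeta_3\omega-\zeta\cdot\zeta=0.
\end{equation}
The sum of the roots is a positive multiple of $\zeta_3$. Hence, if $\im\zeta_3$ is large, one root lies high in the upper half-plane, \emph{whatever the real part of $\zeta$ is}. Multiple scattering is weak at this root, and we obtain a contraction estimate for $\hat\rho_1-\hat\rho_2$ on a whole translate of $\R^3$ in $\C^3$. A weight compensates for the absence of conversion at normal incidence. If $c_{\rm s}=c_{\rm p}$, then \eqref{a1} reduces to the scalar equation, \eqref{a3} becomes linear, and the argument fails. For Theorem \ref{thm3} we use the same root microlocally, at a point where $\psi$ is maximal on $\supp(n_1-n_2)$.

Several tools are borrowed. Complex exponential solutions go back to \cite{SyU}, and to \cite{Ha} in elasticity. Their construction from H\"ormander's fundamental solutions follows \cite{Is}, and weighted norms of $\hat\rho$ were used for backscattering in \cite{ER}. The use of a convex foliation follows \cite{SU}, and our Carleman estimate is obtained by the method of \cite{EINT,IIY}.

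Section 2 treats the direct problem and constructs solutions at complex frequencies. The three theorems are proved in Section 3. Section 4 lists some remaining questions, and the appendix contains the proof of an integral estimate.

\section{The direct scattering problem}

The dot product on $\C^3$ is bilinear, $|\cdot|$ is the Hermitian norm, and $\xi'=(\xi_1,\xi_2)$. The constants in $\lesssim$ and $\simeq$ do not depend on the frequency, the Fourier variables, or the large parameters $\tau$ and $\Lambda$.

Given $\rho$ as in Assumption \ref{as1}, let $X$ be the Banach space with norm $\|f\|_X=\|\jb\xi^a\hat f\|_{L^p}$, and let $q\in(1,\frac32]$ be conjugate to $p$. Then $(a+1)q>2$. Decreasing $a$, we assume $aq<2$, and we fix $\epsilon\in(0,1)$ with
\begin{equation}\label{b0}
\epsilon q<(a+1)q-2.
\end{equation}
H\"older's inequality gives $X\subset H^{1/p-1/2}$. With $\gamma=1-\frac1{2p}<1$, the Sobolev product rule $H^\gamma\cdot H^\gamma\subset H^{1/2-1/p}$ shows that multiplication by $\rho$ maps $H^1(B)$ into $H^{-\gamma}(\R^3)$.

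The outgoing Green tensor is
\begin{equation}\label{b1}
\bs G=\mu^{-1}G_{\rm s}\bs I+\omega^{-2}\nabla\nabla^\top(G_{\rm s}-G_{\rm p}),\qquad G_\star=\frac{e^{\ii\kappa_\star|x|}}{4\pi|x|},\quad\star\in\{{\rm p},{\rm s}\}.
\end{equation}
The identity $(\Delta^*+\omega^2)\bs G=-\delta\bs I$ remains true when the $G_\star$ are replaced by any fundamental solutions of $-\Delta-\kappa_\star^2$. For $\omega>0$, the scattering problem in $H^1_{\rm loc}$ is equivalent to the Lippmann--Schwinger equation
\begin{equation}\label{b2}
\bs u+\mathcal K_\omega\bs u=\bs u^{inc},\qquad\mathcal K_\omega\bs u:=\bs G*(\rho\bs u).
\end{equation}
For a density we take $\rho=\omega^2(1-n)$.

\begin{theorem}\label{thm:direct}
For a potential satisfying Assumption \ref{as1}, or for a density, equation \eqref{b2} has a unique solution $\bs u(\cdot,\omega)\in H^1_{\rm loc}$ for all $\omega$ outside a discrete subset of $\C\setminus\{0\}$. The solution is meromorphic in $\omega$. If two scatterers have the same data, then their solutions agree outside $\overline B$ for all nonexceptional $\omega\in\C\setminus\{0\}$.
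\end{theorem}

\begin{proof}
Convolution with $\bs G$ maps $H^{-1}_{\rm comp}$ to $H^1_{\rm loc}$ and is holomorphic in $\omega$. Since $\gamma<1$, the operators $\mathcal K_\omega$ form a holomorphic family of compact operators on $H^1(B)$. For $\omega=\ii\sigma$, $\sigma>0$, we have $|\hat{\bs G}(\xi)|\lesssim(|\xi|^2+\sigma^2)^{-1}$. Thus, for a potential, $\|\mathcal K_{\ii\sigma}\|\lesssim\sigma^{\gamma-1}\to0$ as $\sigma\to\infty$. For a density, $\mathcal I+\mathcal K_\omega$ is injective whenever $\im\omega>0$, because $-n^{-1}\Delta^*$ is nonnegative and self-adjoint in $L^2(n\,dx)$. The analytic Fredholm theorem gives the first two assertions.

The radial and tangential parts of $\bs u^\infty$ are $\bs u_{\rm p}^\infty$ and $\bs u_{\rm s}^\infty$, and they are real analytic in $\hat x$. If the data agree, Rellich's lemma shows that the solutions agree outside $\overline B$ for nonexceptional $\omega\in I$. Continuation in $\omega$ finishes the proof.
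\end{proof}

We next construct solutions with a complex frequency $\omega$ and a complex wave vector $k\in\C^3$. Fix $C_0\ge1$ and suppose that
\begin{equation}\label{b3}
C_0^{-1}\Lambda\le|\omega|,|k|\le C_0\Lambda,\qquad1\le\tau\le\Lambda,
\end{equation}
with $\Lambda$ large. Choose $C_1=C_1(C_0,\lambda,\mu)\ge1$ so large that, for $|\xi|\ge C_1\Lambda$, the symbols of $\Delta^*+\omega^2$ and $\Delta+\kappa_\star^2$ at $\xi+k$ have inverses of size $O(|\xi|^{-2})$. For $c\in\R^2$ set
\[
W_c(\xi)=\frac{\Lambda+|\xi|}{\tau+|\xi'-c|}.
\]

\begin{theorem}\label{thm:cgo}
Let $\rho$ satisfy Assumption \ref{as1}, let \eqref{b3} hold, and suppose that $(\Delta^*+\omega^2)(\bs\eta e^{\ii k\cdot x})=0$ for a vector $\bs\eta\in\C^3$ with $|\bs\eta|\le C_0$. For large $\Lambda$, equation \eqref{a1} has a solution $e^{\ii k\cdot x}(\bs\eta+\bs r)$ in $2B$ with $\bs r\in H^1(\R^3)$ and
\begin{gather}
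\int|\hat{\bs r}|\,d\xi+\sup_{c\in\R^2}\int_{|\xi|\ge C_1\Lambda}W_c|\hat{\bs r}|\,d\xi\lesssim\Lambda^{-\epsilon},\label{b4}\\
\int W_c|\hat{\bs r}|\,d\xi\lesssim\tau^{-\epsilon}\quad\text{uniformly for all $c$ with }|k'|\le\tau+|c|.\label{b5}
\end{gather}
If $k=\kappa_{\rm p}e_3$, $\bs\eta=e_3$ and $\im\omega\ge0$, this solution can be chosen to satisfy \eqref{b2} in $2B$.
\end{theorem}

The proof needs two lemmas. Put
\[
P_\star(\xi)=(\xi+k)\cdot(\xi+k)-\kappa_\star^2,\qquad Q_\star=|P_\star|+\Lambda,\qquad Q^{-1}=Q_{\rm p}^{-1}+Q_{\rm s}^{-1}.
\]
Since $|\nabla P_\star|^2=4|\xi+k|^2\ge4(|\kappa_\star|^2-|P_\star|)$, we have
\begin{equation}\label{b6}
|\nabla P_\star|\gtrsim\Lambda\quad\text{where }|P_\star|\le|\kappa_\star|^2/2.
\end{equation}
Also $|\nabla P_\star|\lesssim\Lambda+|\xi|\lesssim Q_\star$. Therefore $Q_\star\simeq\sum_\beta|\partial^\beta P_\star|$, and Taylor's formula gives $Q_\star(\xi+y)\lesssim\jb y^2Q_\star(\xi)$.

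\begin{lemma}\label{lem:E}
There is a matrix distribution $\bs E$ such that $(\Delta^*+\omega^2)(e^{\ii k\cdot x}\bs E)=-\delta\bs I$ and $|\widehat{\chi\bs E}|\le C_\chi Q^{-1}$ for every $\chi\in C_0^\infty(\R^3)$. If $k=\kappa_{\rm p}e_3$ and $\im\omega\ge0$, one may take $\bs E=e^{-\ii k\cdot x}\bs G$.
\end{lemma}

\begin{proof}
By \cite[Theorem 10.2.1]{Ho}, every polynomial $P\ne0$ of degree at most two has a fundamental solution $E$ of $P(D)$ with $|\widehat{\chi E}|\sum_\beta|\partial^\beta P|\le C_\chi$, where $C_\chi$ is independent of $P$. So $P_\star(D)$ has a fundamental solution $E_\star$ with
\begin{equation}\label{b7}
|\widehat{\chi E_\star}|\le C_\chi Q_\star^{-1}.
\end{equation}

Suppose that $k=\kappa_{\rm p}e_3$ and $\im\omega\ge0$. We check \eqref{b7} for $E_\star=e^{-\ii k\cdot x}G_\star$. By the bound on $Q_\star(\xi+y)$, it suffices to treat radial $\chi$ equal to $1$ near the origin. Let $z^2=(\xi+k)\cdot(\xi+k)$ and $S(r)=z^{-1}\sin(zr)$. Polar coordinates and integration by parts give
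\[
\widehat{\chi E_\star}(\xi)=\int_0^\infty\chi e^{\ii\kappa_\star r}S\,dr,\qquad
P_\star(\xi)\widehat{\chi E_\star}(\xi)=1+\int_0^\infty e^{\ii\kappa_\star r}(2\chi'S'+\chi''S)\,dr.
\]
Now $|\im z|\le|\im k|\le\im\kappa_\star$, because $c_{\rm p}\le c_\star$. Hence $|e^{\ii\kappa_\star r}S'|\le1$ and $|e^{\ii\kappa_\star r}S|\le\min(r,|z|^{-1})$. The second formula proves \eqref{b7} where $|P_\star|\ge\Lambda$. Elsewhere $|z|\simeq\Lambda$, and the first formula proves it.

In both cases define $e^{\ii k\cdot x}\bs E$ by \eqref{b1}, with $e^{\ii k\cdot x}E_\star$ in place of $G_\star$. Then $|\widehat{\chi\bs E}|\lesssim\Lambda^{-2}(\Lambda+|\xi|)^2Q^{-1}$. This is the desired bound for $|\xi|\le C_1\Lambda$, and it gives $|\widehat{\chi\bs E}|\lesssim1$ for $|\xi|\ge C_1\Lambda$. In the latter region, commuting $\chi$ through the equation for $\bs E$ yields
\[
|\widehat{\chi\bs E}|\lesssim|\xi|^{-2}+|\xi|^{-1}\sum_{1\le|\beta|\le2}|\widehat{(\partial^\beta\chi)\bs E}|.
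\]
Two applications of this inequality give $|\widehat{\chi\bs E}|\lesssim|\xi|^{-2}\simeq Q^{-1}$.
\end{proof}

The second lemma is proved in the appendix.

\begin{lemma}\label{lem:int}
Uniformly in $b\in\R^3$ and $c\in\R^2$,
\begin{gather}
\|\jb{\cdot-b}^{-a}Q^{-1}\|_{L^q(\R^3)}+\|\jb\cdot^{-a}W_cQ^{-1}\|_{L^q(|\xi|\ge C_1\Lambda)}\lesssim\Lambda^{-\epsilon},\label{b8}\\
\|\jb\cdot^{-a}W_cQ^{-1}\|_{L^q(\R^3)}\lesssim\tau^{-\epsilon}\quad\text{if }|k'|\le\tau+|c|.\label{b9}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:cgo}]
Take $\chi=1$ on $3B$ and set $\mathcal H\bs f=(\chi\bs E)*\bs f$. Then $|\widehat{\mathcal H\bs f}|\lesssim Q^{-1}|\hat{\bs f}|$, so $\mathcal H$ maps $X$ into $H^1$. Write $F_0=\jb\cdot^a|\hat\rho|$ and $F=\jb\cdot^a|\hat{\bs f}|$. From $\jb\xi^a\lesssim\jb{\xi-y}^a+\jb y^a$, H\"older's inequality and \eqref{b8}, we get
\begin{align*}
\jb\xi^a|\widehat{\rho\mathcal H\bs f}(\xi)|&\lesssim\int F_0(\xi-y)F(y)\frac{\jb y^{-a}+\jb{\xi-y}^{-a}}{Q(y)}\,dy
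\lesssim\Lambda^{-\epsilon}(F_0^p*F^p)^{1/p}(\xi).
\end{align*}
Thus $\|\rho\mathcal H\bs f\|_X\lesssim\Lambda^{-\epsilon}\|\bs f\|_X$. For large $\Lambda$, a Neumann series solves $\bs f=\rho(\bs\eta-\mathcal H\bs f)$ with $\|\bs f\|_X\lesssim1$ and $\supp\bs f\subset\supp\rho$. Let $\bs r=-\mathcal H\bs f$. In $2B$ we have $\bs r=-\bs E*(\rho(\bs\eta+\bs r))$. This gives \eqref{a1}, and it is \eqref{b2} when $\bs E=e^{-\ii k\cdot x}\bs G$. Finally, \eqref{b4} and \eqref{b5} follow from Lemma \ref{lem:int} and H\"older's inequality.
\end{proof}

\section{The inverse scattering problem}

\subsection{The potential}

We begin with the choice of the frequency.

\begin{lemma}\label{lem:root}
Let $\zeta=\xi+\ii\tau(e_1+e_3)$ with $\xi\in\R^3$ and $\tau>0$. Then \eqref{a3} has a root $\omega$ with $\im\omega\gtrsim\tau$ and $|\omega|\simeq|\zeta|$. The vector $k=-\zeta-\kappa_{\rm p}e_3$ satisfies $k\cdot k=\kappa_{\rm s}^2$ and $|k|\simeq|\zeta|$.
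\end{lemma}

\begin{proof}
The roots add up to $2c_{\rm p}\zeta_3/(c_{\rm s}^2-c_{\rm p}^2)$, so one of them has $\im\omega\ge c_{\rm p}\tau/(c_{\rm s}^2-c_{\rm p}^2)$. Both roots are $O(|\zeta|)$. If $|\xi|\le2\tau$, then $|\omega|\gtrsim\tau\gtrsim|\zeta|$. Otherwise $|\zeta\cdot\zeta|\ge|\xi|^2-2\tau^2\ge|\zeta|^2/3$, and the formula for the product of the roots gives $|\omega|\gtrsim|\zeta|$. The identity $k\cdot k=\kappa_{\rm s}^2$ is \eqref{a3}, and it implies $|k|\ge|\kappa_{\rm s}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $h=\rho_1-\rho_2$ and $d=e_1+e_3$, and let $\epsilon$ be the smaller of the exponents fixed for $\rho_1$ and $\rho_2$. For large $\tau$ define
\[
M=\sup_{\xi\in\R^3}\alpha(\xi)|\hat h(\xi+\ii\tau d)|,\qquad\alpha(\xi)=\frac{\tau+|\xi'|}{\tau+|\xi|}.
\]
Since $\rho_j$ has compact support, $\hat\rho_j(\cdot+\ii\tau d)$ is the convolution of an $L^p$ function with a Schwartz function. Hence $M<\infty$.

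Fix $\xi$, put $\zeta=\xi+\ii\tau d$ and $\Lambda=|\zeta|$, and take $\omega$ and $k$ from Lemma \ref{lem:root}. A given $\omega$ solves \eqref{a3} only for a null set of $\xi$. So for almost every $\xi$, the frequency $\omega$ is exceptional for neither potential. Choose $j\in\{1,2\}$ with $|k_j|\ge|k'|/\sqrt2$ and set $\bs\eta=\Lambda^{-1}(k_je_3-k_3e_j)$. Since $k'=-\zeta'$,
\begin{equation}\label{c1}
k\cdot\bs\eta=0,\qquad|\bs\eta|\lesssim1,\qquad|\eta_3|\gtrsim\alpha(\xi),\qquad|k'|\le\tau+|\xi'|.
\end{equation}
Thus $\bs\eta e^{\ii k\cdot x}$ is a free shear wave. Theorem \ref{thm:cgo} provides a solution $\bs v$ for $\rho_1$, and it describes the total field $\bs u_2$ for $\rho_2$:
\[
\bs v=e^{\ii k\cdot x}(\bs\eta+\bs r_1),\qquad\bs u_2=e^{\ii\kappa_{\rm p}x_3}(e_3+\bs r_2)\quad\text{in }2B.
\]

By Theorem \ref{thm:direct}, $\bs u_1-\bs u_2\in H^1$ is supported in $\overline B$. It satisfies $(\Delta^*+\omega^2-\rho_1)(\bs u_1-\bs u_2)=h\bs u_2$. Pairing with $\bs v$ gives $\langle h,\bs u_2\cdot\bs v\rangle=0$, or
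\begin{equation}\label{c2}
\eta_3\hat h(\zeta)=-\frac1{(2\pi)^3}\int\hat h(\zeta-y)\hat R(y)\,dy,\qquad R=e_3\cdot\bs r_1+\bs\eta\cdot\bs r_2+\bs r_1\cdot\bs r_2.
\end{equation}
Put $c=\xi'$. Then $\alpha(\xi-y)^{-1}\le2W_c(y)$, and \eqref{c1}--\eqref{c2} imply
\[
\alpha(\xi)|\hat h(\zeta)|\lesssim M\int W_c|\hat R|\,dy.
\]

The estimate \eqref{b5} applies to $\bs r_1$ with this $c$, by \eqref{c1}. It applies to $\bs r_2$ with every $c$, because $(\kappa_{\rm p}e_3)'=0$. For the product $\bs r_1\cdot\bs r_2$ we use
\[
W_c(y+z)\lesssim W_{c-y'}(z)+{\bf 1}_{\{|y|\ge C_1\Lambda\}}W_{c-z'}(y),
\]
integrate against $|\hat{\bs r}_1(y)||\hat{\bs r}_2(z)|$, and apply \eqref{b4}--\eqref{b5}. Altogether, $\int W_c|\hat R|\,dy\lesssim\tau^{-\epsilon}$, uniformly in $\xi$. As $\hat h$ is continuous, it follows that $M\le C\tau^{-\epsilon}M$. For large $\tau$ we obtain $M=0$, and so $h=0$.
\end{proof}

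\subsection{The random potential}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\mathcal C_\rho$ be the covariance operator, and let $\chi\in C_0^\infty$ equal $1$ on $B$. Since $\mathcal C_\rho$ has order $-m$,
\[
\mathbb E|\hat\rho(\xi)|^2\lesssim\|\chi e^{\ii x\cdot\xi}\|_{H^{-m/2}}^2\lesssim\jb\xi^{-m}.
\]
Gaussian moments are comparable, so $\mathbb E\int\jb\xi^p|\hat\rho|^pd\xi\lesssim\int\jb\xi^{p(1-m/2)}d\xi$, which is finite for large $p$. Hence Assumption \ref{as1} holds almost surely with $a=1$, and Theorem \ref{thm1} determines the realization.

It remains to read $\phi$ from the realization. Choose a real radial $\beta\in C_0^\infty(\R^3\setminus\{0\})$ with $\int\beta^2|\xi|^{-m}d\xi=(2\pi)^3$, and put $Z_j=2^{j(m-3)/2}\beta(2^{-j}D)\rho$. The operator $2^{jm}\beta(2^{-j}D)\mathcal C_\rho\beta(2^{-j}D)$ is semiclassical with parameter $2^{-j}$, and its symbol is $\phi\beta^2|\xi|^{-m}+O(2^{-j})$ in the Schwartz class. Therefore
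\[
\mathbb EZ_j(x)^2=\phi(x)+O(2^{-j}),\qquad|\mathbb E[Z_j(x)Z_j(y)]|\lesssim\jb{2^j(x-y)}^{-2}.
\]
For a real test function $f$, Wick's formula gives ${\rm Var}\int fZ_j^2dx\lesssim2^{-3j}$. By the Borel--Cantelli lemma, $\int fZ_j^2dx\to\int f\phi\,dx$ almost surely. A countable dense set of $f$ determines $\phi$.
\end{proof}

\subsection{The density}

In this subsection the hypotheses of Theorem \ref{thm3} are in force, and $T$ and $\psi$ belong to $n_2$. Suppose that $h=n_1-n_2\not\equiv0$. Let $x_0\in B$ maximize $\psi$ on $\supp h$, and normalize $\psi(x_0)=0$. Then $h$ vanishes to infinite order at $x_0$. Near $x_0$ we use the retarded time $s=t-T(x)$, and we write $\mathcal L=\Delta^*-n_1\partial_t^2$. The norm $\|\cdot\|$ is that of $L^2$, and $c>0$ is a small constant which may change from line to line.

The first lemma reduces the problem to a local one in the time domain.

\begin{lemma}\label{lem:time}
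There are an integer $N$ and a $C^3$ vector field $\bs w$ near $(x,s)=(x_0,0)$ such that
\begin{equation}\label{d1}
\mathcal L\bs w=h(x)\frac{s_+^N}{N!}\bs a(x,s),\qquad\supp\bs w\subset\{\psi\le0,\ s\ge-C\psi^2\},
\end{equation}
where $\bs a$ is smooth and $\bs a(x,0)=A(x)\nabla T(x)$ with $A\ne0$.
\end{lemma}

\begin{proof}
Let $\bs U_j$ solve $n_j\partial_t^2\bs U_j=\Delta^*\bs U_j$ with $\bs U_j=e_3\delta(t-c_{\rm p}x_3)$ for $t<c_{\rm p}z_0$. Its scattered part is the causal solution of an equation with a compactly supported source. For $\im\omega>0$, the Fourier--Laplace transform of this part is $\bs u_j-\bs u^{inc}$.

By Theorem \ref{thm:direct}, $\bs u_1-\bs u_2$ vanishes outside $\overline B$. Off $\supp h$, this difference and its divergence solve a system with principal part $\Delta$ and smooth coefficients. By unique continuation it vanishes in the unbounded component of $\R^3\setminus\supp h$. This component contains $B\cap\{\psi>0\}$, as one sees by following $\nabla\psi$ to $\partial B$. Hence
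\begin{equation}\label{d2}
\bs U_1=\bs U_2\quad\text{for }x\in B,\ \psi(x)>0,\ t\in\R.
\end{equation}

Let $T_1$ be the first arrival time for $n_1$. By finite speed of propagation, $\bs U_1$ and $\bs U_2$ are supported in $\{t\ge T_1\}$ and $\{t\ge T\}$, respectively. A shortest geodesic from $\Pi$ to $x$ is normal to $\Pi$, so it is a compressional ray of the incident wave. The elastic system is of real principal type, and the wave front set of a solution is invariant under the bicharacteristic flow \cite{De}. Thus $(x,T_1(x))$ lies in the singular support of $\bs U_1$. By \eqref{d2} and continuity, $T_1\ge T$ on $\{\psi\ge0\}$ near $x_0$.

If $x$ is close to $x_0$ and $\psi(x)<0$, the integral curve of $\nabla T$ from $x$ reaches a point $x^*\in\{\psi=0\}$ within distance $O(|\psi(x)|)$. On this curve $h=O(|\psi(x)|)$, so its travel times in the two media differ by $O(\psi(x)^2)$. Consequently,
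\[
T(x^*)\le T_1(x^*)\le T_1(x)+T(x^*)-T(x)+C\psi(x)^2,
\]
that is, $T_1(x)\ge T(x)-C\psi(x)^2$.

Since $x_0$ is not a cut point for $n_2$, it is joined to $\Pi$ by a unique shortest geodesic, near which $T$ is smooth. For points close to $(x_0,T(x_0))$, the backward domain of dependence meets $\{t\ge T\}$ only in a thin tube around this ray. The progressing wave expansion in the tube therefore gives, near $(x_0,0)$,
\[
\bs U_2=A(x)\nabla T(x)\delta(s)+{\bf 1}_{\{s>0\}}\bs V(x,s).
\]
Here $\bs V$ is smooth, and $A\ne0$ because $A$ solves a homogeneous linear transport equation along the rays.

Let $\partial_t^{-1}$ denote integration from $-\infty$, and set $\bs w=\partial_t^{-N-3}(\bs U_1-\bs U_2)$. The field $\partial_t^{-N-3}\bs U_j$ has the incident profile $t_+^{N+2}/(N+2)!$, so it is $C^3$ for large $N$. Moreover, $\mathcal L\bs w=h\,\partial_t^{-N-1}\bs U_2$. This proves \eqref{d1}.
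\end{proof}

We shall use a real weight $\Phi(x)$ with $\nabla\Phi(x_0)=\nabla\psi(x_0)$. In the variables $(x,s)$,
\[
e^{\tau\Phi}\mathcal Le^{-\tau\Phi}=L(\ii\partial_s),\qquad L(\omega)=L_0+\omega L_1+\omega^2L_2,
\]
where $L_j$ is a differential operator of order $2-j$ in $(D_x,\tau)$. Put $\zeta=\xi+\ii\tau\nabla\Phi$ and $\Xi=\zeta+\omega\nabla T$. Counting $\omega$ with order one, the principal symbol of $L(\omega)$ is
\begin{equation}\label{d3}
\ell(\omega)=P(\omega)\bs I-(\lambda+\mu)\Xi\,\Xi^\top,\qquad P(\omega)=n_1\omega^2-\mu\,\Xi\cdot\Xi.
\end{equation}
The polynomial
\[
P(\omega)=(n_1-\mu|\nabla T|^2)\omega^2-2\mu(\zeta\cdot\nabla T)\omega-\mu\,\zeta\cdot\zeta
\]
is the analogue of \eqref{a3}. Consider it at $x=x_0$, where it does not depend on the choice of $\Phi$. Its leading coefficient is positive, because $|\nabla T|^2=c_{\rm p}^2n_1$ there. Since $\nabla\psi\cdot\nabla T>0$, the sum of its roots has imaginary part $6\nu\tau$ for a constant $\nu>0$. For $\tau=0$ and $\xi\ne0$, the roots are real, simple and nonzero. By homogeneity and compactness, they satisfy $|\im\omega|\lesssim\tau$ for all $\xi$ and $\tau\ge0$. We fix $K$ so large that, at $x_0$,
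\begin{equation}\label{d4}
|\im\omega|\le K\tau/4\ \text{ for both roots},\qquad\mu|\nabla\psi+K\nabla T|^2<n_1K^2.
\end{equation}
Define $\varpi(s)=-\nu s$ for $s\ge0$ and $\varpi(s)=\frac34K|s|$ for $s\le0$.

\begin{lemma}\label{lem:carl}
There is a smooth $\Phi$ with $\Phi(x_0)=0$, $\nabla\Phi(x_0)=\nabla\psi(x_0)$ and $\Phi\le-c|x-x_0|^2$ on $\supp h$ near $x_0$, which has the following property. Let $\chi_1(x)$ and $\chi_2(s)$ be real cutoff functions with small supports, equal to $1$ near $x_0$ and $0$. Set
\[
f=e^{\tau\Phi}\chi_1h,\qquad\bs v=e^{\tau\Phi}\chi_1\chi_2\bs w,\qquad\bs F=f\chi_2\frac{s_+^N}{N!}\bs a.
\]
Then $L(\ii\partial_s)\bs v=\bs F+\bs e$, where, for large $\tau$,
\begin{equation}\label{d5}
\|e^{\tau\varpi}\bs e\|\lesssim e^{-c\tau},\qquad\|e^{\tau\varpi}\bs v\|\lesssim\|f\|+e^{-c\tau}.
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma\in\{0,K\}$ and constants $\gamma_0,\gamma_1,\gamma_2>0$, set
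\[
\varphi_\sigma=\psi+\gamma_0\psi^2-\sigma s-\gamma_1(|x-x_0|^2+s^2),\qquad\Phi_\sigma=\frac{e^{\gamma_2\varphi_\sigma}-1}{\gamma_2}.
\]
The two functions $\Phi_\sigma$ agree at $s=0$, and we let $\Phi(x)$ be their common value.

Let $\Box_\star=c_\star^{-2}n_1^{-1}\Delta-\partial_t^2$. At $(x_0,0)$, the level surfaces of $\varphi_\sigma$ are noncharacteristic for both operators, by $\nabla\psi\cdot\nabla T>0$ and \eqref{d4}. We claim that they are pseudoconvex, which means that $\ddot\varphi_\sigma>0$ on every null bicharacteristic through this point with $\dot\varphi_\sigma=0$. Parametrize such a curve by $t$. Then $x(t)$ is a geodesic of $n_1dx^2$ with constant speed. As the two metrics agree to infinite order at $x_0$, we have at that point
\begin{gather*}
\dot\varphi_\sigma=\dot\psi-\sigma(1-\nabla T\cdot\dot x),\\
\ddot\varphi_\sigma={\rm Hess}_g(\psi+\sigma T)(\dot x,\dot x)+2\gamma_0\dot\psi^2+O(\gamma_1).
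\end{gather*}
For $\sigma=0$ the claim follows from ${\rm Hess}_g\psi>0$ if $\gamma_1$ is small. For $\sigma=K$ the surface is spacelike for $\Box_{\rm s}$ by \eqref{d4}, so there are no tangent shear rays. On a tangent compressional ray we have $\dot\psi\ne0$. Indeed, otherwise $\nabla T\cdot\dot x=1=|\nabla T||\dot x|$, so that $\dot x$ is a positive multiple of $\nabla T$ and $\dot\psi>0$. By compactness, the claim holds for large $\gamma_0$ and small $\gamma_1$.

For real second order operators, noncharacteristic pseudoconvex surfaces are strongly pseudoconvex. H\"ormander's Carleman estimate \cite[Sections 28.2--28.3]{Ho} then states that, for a large fixed $\gamma_2$ and all large $\tau$,
\[
\tau^{1/2}\|\Lambda_\tau u\|\lesssim\|e^{\tau\Phi_\sigma}\Box_\star e^{-\tau\Phi_\sigma}u\|,\qquad\Lambda_\tau=(\tau^2+|D_{x,t}|^2)^{1/2},
\]
for $u$ supported near the point. Apply it to $\tilde\chi\Lambda_\tau^{-1}u$, where $u$ is supported in a smaller neighborhood and the cutoff $\tilde\chi$ equals $1$ near its closure. The commutator has order zero and is absorbed. We obtain
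\begin{equation}\label{d6}
\tau^{1/2}\|u\|\lesssim\|\Lambda_\tau^{-1}e^{\tau\Phi_\sigma}\Box_\star e^{-\tau\Phi_\sigma}u\|.
\end{equation}

Let $\bs y=\chi_1\chi_2\bs w$, $\bs z=n_1^{-1}\mathcal L\bs y$, $y_{\rm p}=\nabla\cdot\bs y$ and $\bs y_{\rm s}=\nabla\times\bs y$. Then $\Delta^*\bs y=(\lambda+2\mu)\nabla y_{\rm p}-\mu\nabla\times\bs y_{\rm s}$, and
\begin{gather*}
\Box_{\rm s}\bs y=\bs z-(\lambda+\mu)n_1^{-1}\nabla y_{\rm p},\qquad
\Box_{\rm p}y_{\rm p}=\nabla\cdot\bs z-\nabla n_1^{-1}\cdot\Delta^*\bs y,\\
\Box_{\rm s}\bs y_{\rm s}=\nabla\times\bs z-\nabla n_1^{-1}\times\Delta^*\bs y.
\end{gather*}
The right-hand sides are of first order in $(\bs z,y_{\rm p},\bs y_{\rm s})$. Applying \eqref{d6} to each component of $e^{\tau\Phi_\sigma}(\bs y,y_{\rm p},\bs y_{\rm s})$ and absorbing the coupling terms, we get
\[
\|e^{\tau\Phi_\sigma}\bs y\|\lesssim\|e^{\tau\Phi_\sigma}\mathcal L\bs y\|.
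\]

By \eqref{d1}, $\varphi_\sigma\le-\gamma_1(|x-x_0|^2+s^2)$ on $\supp\bs w$ near $(x_0,0)$. The same bound holds on $\supp h\times\{0\}$, which gives the stated bound on $\Phi$. It follows that $\|e^{\tau\Phi_\sigma}[\mathcal L,\chi_1\chi_2]\bs w\|\lesssim e^{-c\tau}$. Since $\Phi_\sigma\le\Phi$ for $s\ge0$, we conclude that $\|e^{\tau\Phi_\sigma}\bs y\|\lesssim\|f\|+e^{-c\tau}$. Finally, $\partial_s\Phi_\sigma(x_0,0)=-\sigma$, so $\Phi+\varpi\le\max(\Phi_0,\Phi_K)$ near $(x_0,0)$. This proves \eqref{d5} with $\bs e=e^{\tau\Phi}[\mathcal L,\chi_1\chi_2]\bs w$.
\end{proof}

The next lemma is the counterpart of \eqref{c2}. Extend $\Phi$, $T$ and $A$ from a neighborhood of $\supp\chi_1$ to smooth functions which are constant outside a compact set. We use the pseudo-differential calculus in $x$ with the large parameter $\tau$. With $\Lambda=(\tau^2+|\xi|^2)^{1/2}$, the class $\Psi^j$ consists of the operators $\Op(b)$ with $|\partial_x^\alpha\partial_\xi^\beta b|\lesssim\Lambda^{j-|\beta|}$, and $H^j_\tau$ has the norm $\|u\|_j=\|\Op(\Lambda^j)u\|$. Homogeneity and cones refer to $(\xi,\tau)$, $\tau\ge0$.

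\begin{lemma}\label{lem:micro}
Every point $y_0=(x_0,\xi_0,\tau_0)$ with $|\xi_0|^2+\tau_0^2=1$ and $\tau_0\ge0$ has a conic neighborhood with the following property. If $\chi$ is smooth, homogeneous of degree zero and supported in it, then for large $\tau$,
\begin{equation}\label{d7}
\|\Op(\chi A\,\zeta\times\nabla T)f\|\lesssim\|f\|+e^{-c\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Let $[\Xi]$ be the matrix of the map $\bs y\mapsto\Xi\times\bs y$. By \eqref{d3},
\begin{equation}\label{d8}
[\Xi]\ell=P[\Xi],\qquad[\Xi]\nabla T=\zeta\times\nabla T.
\end{equation}

(i) \emph{The case $\tau_0>0$.} At $y_0$, the polynomial $P$ has a root $\omega_0$ with $3\nu\le\im\omega_0/\tau_0\le K/4$. At this point $\det\ell=-(\lambda+2\mu)P^2(\zeta\cdot\zeta+2\omega\zeta\cdot\nabla T)$, which is a nonzero polynomial in $\omega$. So there is a small circle $\Gamma$ around $\omega_0/\tau_0$, lying in the strip $2\nu\le\im z\le K/2$, such that $\ell(\omega)$ is invertible for $\omega\in\tau\Gamma$ throughout a conic neighborhood of $y_0$. We may assume that there $\tau\simeq\Lambda$, and that the number $j_0\ge1$ of roots of $P$ inside $\tau\Gamma$ is constant.

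The symbol $b(\omega)=\chi P'(\omega)[\Xi]$ is a polynomial in $\omega$. The elliptic parametrix construction gives, uniformly for $\omega\in\tau\Gamma$,
\[
\Op(b(\omega))=\mathcal B(\omega)L(\omega)\mod\Psi^{-\infty}.
\]
By \eqref{d8}, the principal symbol of $\mathcal B(\omega)\in\Psi^0$ is $\chi(P'/P)[\Xi]$.

Let a tilde denote the transform $\int e^{\ii\omega s}(\cdot)\,ds$. Then $\tilde{\bs v}$ is entire and $L(\omega)\tilde{\bs v}=\tilde{\bs F}+\tilde{\bs e}$. On $\tau\Gamma$ we have $|e^{\ii\omega s}|\le e^{\tau\varpi(s)}$, so $\|\tilde{\bs v}\|$ and $\|\tilde{\bs e}\|$ obey the bounds in \eqref{d5}. Integration by parts gives
\[
(-\ii\omega)^{N+1}\tilde{\bs F}=fA\nabla T+O_{L^2}(\tau^{-1}\|f\|).
\]
The contour has length $O(\tau)$. Cauchy's theorem therefore yields
\begin{align*}
0&=\oint_{\tau\Gamma}(-\ii\omega)^{N+1}\Op(b(\omega))\tilde{\bs v}\,d\omega\\
&=\oint_{\tau\Gamma}\mathcal B(\omega)(fA\nabla T)\,d\omega+O_{L^2}(\|f\|+e^{-c\tau}).
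\end{align*}
By \eqref{d8} and the argument principle, the last integral equals $2\pi\ii j_0\Op(\chi A\,\zeta\times\nabla T)f+O_{L^2}(\|f\|)$. This proves \eqref{d7}.

(ii) \emph{The case $\tau_0=0$.} Near $y_0$ the roots of $P$ are simple, smooth and nonzero. One of them has the form $\omega=\vartheta+\tau\varrho$, where $\vartheta$ is real and homogeneous of degree one, $\varrho$ is homogeneous of degree zero, and $3\nu\le\im\varrho(y_0)\le K/4$. Extend $\vartheta$ and $\varrho$ from a small conic neighborhood of $y_0$, so that $\vartheta$ is real, $\frac52\nu\le\im\varrho\le K/3$, and both are constant for large $|x|$. We proceed in three steps.

\emph{Step 1.} We construct a $2\times3$ operator $\mathcal E\in\Psi^0$ and a $2\times2$ operator $\Omega\in\Op(\vartheta+\tau\varrho)\bs I+\Psi^0$ such that
\[
\mathcal R:=\mathcal EL_0+\Omega\mathcal EL_1+\Omega^2\mathcal EL_2\in\Psi^2
\]
has order $-\infty$ in a conic neighborhood $\mathcal V$ of $y_0$.

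At the chosen root, $\Xi\cdot\Xi=n_1\omega^2/\mu\ne0$ and $\ell=-(\lambda+\mu)\Xi\,\Xi^\top$. Near $y_0$, let the principal symbol $E_0$ of $\mathcal E$ have rank two and satisfy $E_0\Xi=0$. Then the principal symbol $E_0\ell$ of $\mathcal R$ vanishes, and the rows of $E_0$ together with $\Xi^\top$ form a basis of $\C^3$. For $j\ge1$, add a symbol $E_j$ of degree $-j$ to $\mathcal E$ and a symbol $O_j$ of degree $1-j$ to $\Omega$. This leaves the higher terms of the symbol of $\mathcal R$ unchanged, and it changes the term of degree $2-j$ by
\[
E_j\ell+O_jE_0\partial_\omega\ell=P'(\omega)O_jE_0-(\lambda+\mu)(E_j\Xi+O_jE_0\nabla T)\Xi^\top.
\]
Since $P'(\omega)\ne0$, every $2\times3$ symbol of that degree has this form. Induction and asymptotic summation complete the construction.

\emph{Step 2.} The operator $\ii\Omega$ generates a group $\mathcal S(s)=e^{\ii s\Omega}$ on each $H_\tau^j$; see \cite[Section 23.1]{Ho}. For fixed $j$ and large $\tau$, the energy identity and G\aa rding's inequality give
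\begin{equation}\label{d9}
\|\mathcal S(s)\|_{H^j_\tau\to H^j_\tau}\le M(s):=\begin{cases}e^{-2\nu\tau s},&s\ge0,\\ e^{K\tau|s|/2},&s\le0.\end{cases}
\end{equation}
Put $J=N+4$ and $\mathcal R_1=\Omega^{N+2}\mathcal R\in\Psi^J$. We claim that, if $\supp\chi\subset\mathcal V$, there is $s_0>0$ with
\begin{equation}\label{d10}
\|\Op(\chi)\mathcal S(s)\mathcal R_1\|_{L^2\to L^2}\lesssim\jb{\tau s}^JM(s),\qquad|s|\le s_0.
\end{equation}

Choose scalar cutoffs $a^0=\chi,a^1,\dots,a^J$ of degree zero, supported in $\mathcal V$, with $a^{j+1}=1$ near $\supp a^j$. Transport them by $\partial_ra^j_r+\{\vartheta,a^j_r\}=0$, $a_0^j=a^j$. Take $s_0$ so small that their supports stay in $\mathcal V$ for $|r|\le s_0$. For $\mathcal A^j_r=\Op(a_r^j)$, the calculus gives
\[
\mathcal C^j_r:=\partial_r\mathcal A^j_r+\ii[\Omega,\mathcal A^j_r]\in\tau\Psi^{-1},\qquad
\mathcal C_r^j(1-\mathcal A_r^{j+1}),\ \mathcal A_r^j\mathcal R_1\in\Psi^{-\infty}.
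\]
For $r$ between $0$ and $s$, set $\mathcal Z_j(r)=\mathcal A_r^j\mathcal S(s-r)\mathcal R_1$. Duhamel's formula reads
\[
\mathcal Z_j(r)=\mathcal S(s-r)\mathcal A^j_s\mathcal R_1-\int_r^s\mathcal S(r'-r)\,\mathcal C^j_{r'}\,\mathcal S(s-r')\mathcal R_1\,dr'.
\]
Up to a smoothing term, the integrand is $\mathcal S(r'-r)\mathcal C^j_{r'}\mathcal Z_{j+1}(r')$. Since $M(r'-r)M(s-r')=M(s-r)$, downward induction from $j=J$ gives
\[
\|\mathcal Z_j(r)\|_{L^2\to H_\tau^{-j}}\lesssim\jb{\tau(s-r)}^{J-j}M(s-r).
\]
The case $j=0$, $r=0$ is \eqref{d10}.

\emph{Step 3.} Integration by parts in $s$ shows that
\begin{equation}\label{d11}
\Op(\chi)\int\Omega^{N+2}\mathcal S(s)\mathcal E(\bs F+\bs e)\,ds=\int\Op(\chi)\mathcal S(s)\mathcal R_1\bs v\,ds.
\end{equation}
We have $\jb{\tau s}^JM(s)\lesssim e^{\tau\varpi(s)}$ for all $s$, and $M(s)\le e^{-c\tau}e^{\tau\varpi(s)}$ for $|s|\ge s_0$. Also $\|f\|_j\lesssim\tau^j$ for $j=0,1,2$, because $h$ is smooth and $\Phi\le0$ on $\supp f$. By \eqref{d5} and \eqref{d10}, the part $|s|\le s_0$ of the right-hand side of \eqref{d11} is $O(\|f\|+e^{-c\tau})$ in $L^2$. By \eqref{d5} and \eqref{d9}, the remaining part and the term containing $\bs e$ are $O(e^{-c\tau})$ in $H_\tau^{-J}$.

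In the term containing $\bs F$, write $\Omega^{N+2}\mathcal S=(-\ii\partial_s)^{N+2}\mathcal S$ and integrate by parts over $s>0$. This gives
\[
\int\Omega^{N+2}\mathcal S(s)\mathcal E\bs F\,ds=-\ii^{N+3}\Omega\mathcal E(fA\nabla T)+O_{L^2}(\|f\|).
\]
Hence $\bs Y:=\Op(\chi)\Omega\mathcal E(fA\nabla T)$ can be written as $\bs Y_1+\bs Y_2$ with
\[
\|\bs Y_1\|\lesssim\|f\|+e^{-c\tau},\qquad\|\bs Y_2\|_{-J}\lesssim e^{-c\tau}.
\]
On the other hand, $\|\bs Y\|_1\lesssim\|f\|_2\lesssim\tau^2$. Splitting the frequencies at $\Lambda=\Lambda_*:=e^{c\tau/(J+1)}$, we obtain
\[
\|\bs Y\|\lesssim\|\bs Y_1\|+\Lambda_*^Je^{-c\tau}+\tau^2\Lambda_*^{-1}\lesssim\|f\|+e^{-c'\tau}
\]
for some $c'>0$. The rows of $[\Xi]$ annihilate $\Xi$, so $[\Xi]=\omega bE_0$ near $y_0$ for a $3\times2$ symbol $b$ of degree zero. By \eqref{d8}, $\Op(b)\bs Y=\Op(\chi A\,\zeta\times\nabla T)f+O_{L^2}(\|f\|)$, and \eqref{d7} follows.
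\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take the support of $\chi_1$ so small that $A$ and $\bs b:=\nabla\Phi\times\nabla T$ do not vanish on it. By compactness, finitely many cutoffs from Lemma \ref{lem:micro} add up to a function of $x$ alone which equals $1$ near $x_0$. Away from $x_0$, both $f$ and $\nabla f$ are exponentially small. Summing \eqref{d7} therefore gives
\[
\|\nabla f\times\nabla T-\tau f\bs b\|\lesssim\|f\|+e^{-c\tau}.
\]
Take the inner product with $f\bs b$. Since $f$ is real,
\[
\int f\bs b\cdot(\nabla f\times\nabla T)\,dx=\frac12\int(\nabla T\times\bs b)\cdot\nabla(f^2)\,dx=O(\|f\|^2).
\]
It follows that $\tau\|f\|\lesssim\|f\|+e^{-c\tau}$, so $\|e^{\tau\Phi}\chi_1h\|\lesssim e^{-c\tau}$ for large $\tau$. Letting $\tau\to\infty$, we find that $\chi_1h=0$ where $\Phi>-c$. This contradicts $x_0\in\supp h$. Hence $n_1=n_2$.
\end{proof}

\section{Conclusion}

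One compressional plane wave determines a compactly supported potential in three-dimensional elasticity, including almost every realization of a Gaussian potential of order $-m$ with $m>2$. It also determines a smooth density under Assumption \ref{as2}. Both results come from the fact that the incident front travels faster than the shear waves which it generates.

We have not proved stability estimates. The proofs use the compressional and the shear far field together and an open set of observation directions, so they do not cover exact backscattering, nor do they cover the scalar equation. It would be interesting to weaken Assumption \ref{as2}, and to recover the Lam\'e parameters together with the density from a few plane waves.

\appendix

\section{Proof of Lemma \ref{lem:int}}

On a shell $|\xi|\simeq r$ within $\{|\xi|\ge C_1\Lambda\}$ we have $Q\simeq r^2$. Since $aq<2$ and $q<2$,
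\[
\int_{|\xi|\lesssim r}\jb{\xi-b}^{-aq}d\xi\lesssim r^{3-aq},\qquad\int_{|\xi|\lesssim r}|\xi'-c|^{-q}d\xi\lesssim r^{3-q}.
\]
So the shell contributes at most $Cr^{3-aq-2q}\le Cr^{-\epsilon q}$ to the $q$th power of each norm in the lemma. The dyadic sum is $O(\Lambda^{-\epsilon q})$. It remains to treat $|\xi|\le C_1\Lambda$, with $Q$ replaced by one of the $Q_\star$.

For $t\ge1$ let $Z_t=\{|\xi|\le C_1\Lambda:|P_\star(\xi)|\le t\Lambda\}$. On the ball, $Q_\star^{-q}\lesssim\sum_t(t\Lambda)^{-q}{\bf 1}_{Z_t}$, summed over dyadic $t$. As $q>1$, every measurable subset $Y$ of the ball satisfies
\begin{equation}\label{e1}
\int_YQ_\star^{-q}d\xi\lesssim\Lambda^{-q}\sigma(Y),\qquad\sigma(Y):=\sup_{t\ge1}t^{-1}|Y\cap Z_t|.
\end{equation}
Suppose that $Y$ lies in a box with sides $O(l),O(l),O(r)$ parallel to $e_1,e_2,e_3$, where $l\le r\lesssim\Lambda$. We claim that
\begin{equation}\label{e2}
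\sigma(Y)\lesssim lr,\qquad\sigma(Y)\lesssim l^{3/2}\Lambda^{1/2},\qquad\sigma(Y)\lesssim l^2\ \text{ if }|\partial_3P_\star|\gtrsim\Lambda\text{ on }Y.
\end{equation}
The values $t\gtrsim\Lambda$ contribute $O(l^2)$. For the other values, \eqref{b6} gives $|\nabla P_\star|\gtrsim\Lambda$ on $Z_t$. On a line parallel to $e_j$, $P_\star$ is a monic quadratic polynomial. A point of $Z_t$ on this line at which $|\partial_jP_\star|\ge L$ lies within $2t\Lambda/L$ of one of the two complex roots. Such points therefore have linear measure at most $8t\Lambda/L$. Taking $L\simeq\Lambda$ proves the first and third bounds.

For the second bound, let $L$ be a small multiple of $\sqrt{l\Lambda}$. The part of $Y\cap Z_t$ where $|\partial_3P_\star|\ge L$ has volume $O(l^2t\Lambda/L)$. On the rest, $\xi_3$ lies in an interval of length $L$, and $|\partial_1P_\star|+|\partial_2P_\star|\gtrsim\Lambda$. This part has volume $O(tlL)$, and \eqref{e2} is proved.

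To prove \eqref{b8}, split the ball into the dyadic pieces $\jb{\xi-b}\simeq r$. Each lies in a cube of side $O(\min(r,\Lambda))$. By \eqref{e1}, \eqref{e2} and \eqref{b0},
\[
\int_{|\xi|\le C_1\Lambda}\jb{\xi-b}^{-aq}Q_\star^{-q}d\xi\lesssim\Lambda^{-q}\sum_rr^{-aq}\min(r,\Lambda)^2\lesssim\Lambda^{2-(a+1)q}\le\Lambda^{-\epsilon q}.
\]

To prove \eqref{b9}, split the ball into the sets
\[
Y=\{r\le\jb\xi<2r,\ \ v\le\tau+|\xi'-c|<2v\},\qquad r=2^i,\quad v=2^j\tau,\quad i,j\ge0,
\]
and put $l=\min(r,v)$. We claim that $\sigma(Y)\lesssim l^{3/2}r^{1/2}$. This follows from \eqref{e2} if $v\ge r$, or if $r\ge c_0\Lambda$ for a fixed $c_0>0$. Suppose that $v<r<c_0\Lambda$ and $Y\ne\emptyset$. Then $|k'|\le\tau+|c|\lesssim r$. For small $c_0$, \eqref{b3} forces $|k_3|\gtrsim\Lambda$, and hence $|\partial_3P_\star|=2|\xi_3+k_3|\gtrsim\Lambda$ on $Y$. The third bound in \eqref{e2} now gives the claim.

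Since $q\le\frac32$, we have $l^{3/2}\le v^{(1-\epsilon)q}r^{3/2-(1-\epsilon)q}$. As $W_c\lesssim\Lambda/v$ on $Y$, we conclude from \eqref{e1} and \eqref{b0} that
\begin{align*}
\int_{|\xi|\le C_1\Lambda}\jb\xi^{-aq}W_c^qQ_\star^{-q}d\xi&\lesssim\sum_{r,v}r^{1/2-aq}v^{-q}l^{3/2}\\
&\le\sum_rr^{2-(a+1)q+\epsilon q}\sum_vv^{-\epsilon q}\lesssim\tau^{-\epsilon q}.
\end{align*}
This completes the proof. \qed

\end{document}
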